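\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{res}[thm]{Result}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tY}{\widetilde Y}

\title{Local characterization of flag-transitive geometries\\ is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
Let $G$ be a finitely presented group and let $n\ge4$. We construct a finite geometry $Y$ of rank $n$, flag-transitive under a symmetric group $S_N$, and determine all extensions of its point residue, with no hypothesis on their automorphisms. They are quotients of one geometry, whose automorphism group is a central extension of an explicit subgroup of $G\wr S_N$. The geometry $Y$ is the only extension if and only if $G$ is trivial. Consequently no algorithm decides whether a finite flag-transitive geometry is characterized by its residue. The same holds for characterization among finite geometries. Simple connectedness of finite flag-transitive geometries is shown to be undecidable in every rank $n\ge3$.

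\section{Introduction and the results}

A local characterization theorem says that a geometry is the only one, or one of a few, with given residues. The model is Tits's local approach to buildings \cite{Ti}. Pasechnik's thesis \cite{Pa} proves such theorems for eight sporadic groups, and Ivanov, Pasechnik and Shpectorov \cite{IPS} prove one for the Baby Monster. For the symmetric groups there is Hall's theorem on Kneser graphs \cite{Ha}. None of these assumes a group action. A related statement, often proved first, is that a flag-transitive geometry is simply connected. By Tits's lemma this means that its group is presented by the amalgam of the stabilizers, see \cite{Pas}.

Results of both kinds are proved by arguments fitted to the geometry at hand. As recalled in \cite[Section~9.1]{Pa}, a unified theory was among the aims of Buekenhout's diagram geometries \cite{Bue}. One would want such a theory to provide a procedure that tells which finite flag-transitive geometries are locally characterized. For some classes a procedure exists. For instance, connected graphs that are locally strongly regular with $\mu>1$ have explicitly bounded diameter (Chen \cite{Ch}, after Weetman \cite{We}), so a finite search finds them all. We show that there is no general procedure, because the classification problems in question encode all finitely presented groups.

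The geometries we use consist of the faces of a simplicial complex, and have the diagram
\[
\circ\;\mbox{------}\;\circ\ \cdots\ \circ\;\mbox{------}\;\circ\;
\overset{X}{\mbox{------}}\;\circ
\]
where $X$ is the geometry of vertices and edges of a graph. Definitions are in Section~\ref{s:def}. For a group $G$ with derived subgroup $G'$, put
\[
\Wr(G,N)=\{(g_1,\dots,g_N)\in G^N\mid g_1\cdots g_N\in G'\}\rtimes S_N\ \le\ G\wr S_N .
\]

\begin{thm}\label{main}
There is an algorithm which, given $n\ge4$ and a finite presentation of a group $G$, constructs an integer $N$ and a finite flag-transitive geometry $Y$ of rank $n$ with $\Aut(Y)\cong S_N$ and with the following properties. Here $L$ is the residue of a point of $Y$, $\tY$ is the universal cover of $Y$, and $\Lambda=\Aut(\tY)$.
\begin{itemize}
\item[(i)] The extensions of $L$ are exactly the quotients $\tY/H$, where $H\le\Lambda$ and each nonidentity element of $H$ moves every point to distance at least $3$.
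\item[(ii)] $\Lambda$ is a central extension of $\Wr(G,N)$. If $H_1(G,\mathbb Z)=H_2(G,\mathbb Z)=0$, then $\Lambda\cong G\wr S_N$.
\item[(iii)] The following are equivalent: $Y$ is the only extension of $L$; $Y$ is the only flag-transitive extension of $L$; $Y$ is simply connected; $G=1$.
\item[(iv)] $Y$ is the only finite extension of $L$ if and only if $G$ has no nontrivial finite quotient.
\item[(v)] All extensions of $L$ are finite if and only if $G$ is finite.
\end{itemize}
\end{thm}

\begin{thm}\label{undec}
Fix $n\ge4$. For each of the following properties, no algorithm decides whether a given finite flag-transitive geometry of rank $n$ has it:
\begin{itemize}
\item[(a)] it is the only extension of its point residue;
\item[(b)] it is the only finite extension of its point residue;
\item[(c)] all extensions of its point residue are finite;
\item[(d)] it is simply connected.
\end{itemize}
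Property {\rm (d)} is undecidable for $n=3$ as well.
\end{thm}

\paragraph{Remark 1.}
By Theorem~\ref{main}\,(iii), restricting attention to flag-transitive extensions does not help. Also, by Tits's lemma, no algorithm decides whether the presentation of $S_N$ given by the amalgam of a flag-transitive geometry is faithful.

\paragraph{Remark 2.}
The closest earlier results involve much less symmetry. Bulitko \cite{Bul} proved that the existence of a graph with a prescribed neighbourhood is undecidable, with no symmetry required of the neighbourhood. For arbitrary finite complexes, (d) is the theorem of Adian and Rabin. Adamaszek \cite{Ada} showed that every finite connected complex is a homotopy wedge summand of a vertex-transitive one. His construction adds circles to the wedge, and is not concerned with flag-transitivity or with the other complexes having the same links.

\medskip
Here is an outline of the proof. We take a complex $K$ with fundamental group $G$. The faces of $Y$ are long sequences of faces of $K$ with prescribed frequencies (Section~\ref{s:con}). This borrows the typical sequences of information theory; a different symmetrization by products is due to Friedgut and Iluz \cite{FI}. We choose the frequencies so that the coordinates of the sequences can be recovered from the residue of any point or line (Section~\ref{s:res}). Local isomorphisms can then be continued along paths (Section~\ref{s:ext}), a standard method used for graphs in, for example, \cite{ST}. Section~\ref{s:cov} finds $\Lambda$, by a variant of the calculation of Rowen, Teicher and Vishne \cite{RTV} for groups generated by the edges of a graph.

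\section{Definitions and notation}\label{s:def}

A {\em complex} is a family of finite sets, the {\em faces}, closed under taking subsets. Its vertices are called {\em points} and its two-point faces {\em lines}. Adjacency, distance and connectedness refer to the graph of points and lines. A complex has {\em rank} $n$ if every face lies in a face of size $n$. The faces of size $n$ are then called {\em blocks}. The {\em residue} $Y_\sigma$ of a face $\sigma$ of $Y$ consists of the sets $\rho$ disjoint from $\sigma$ such that $\rho\cup\sigma$ is a face. The {\em star} of a point $x$ consists of the sets $\rho$ such that $\rho\cup\{x\}$ is a face.

We call a complex $Y$ of rank $n$ a {\em geometry} if $Y_\sigma$ is connected for $|\sigma|\le n-2$ (including $\sigma=\emptyset$), and has at least two points for $|\sigma|=n-1$. The nonempty faces, typed by size and with inclusion as incidence, then form a firm, residually connected geometry in the usual sense. It is {\em flag-transitive} if $\Aut(Y)$ is transitive on ordered blocks.

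An {\em extension} of a complex $L$ is a connected complex, finite or not, in which every point residue is isomorphic to $L$. For incidence systems of points and blocks this is the notion used in \cite{Pa}. Extensions are counted up to isomorphism. A {\em covering} is a map of complexes that carries the star of each point isomorphically onto the star of its image. We use elementary covering space theory freely.

Theorem~\ref{undec} rests on the following known result.

\begin{res}\label{known}
For each of the following questions, no algorithm answers it for all finite presentations: whether the group is trivial, whether it is finite {\rm (Adian \cite{Adi}, Rabin \cite{Ra})}, and whether it has a nontrivial finite quotient {\rm (Bridson and Wilton \cite[Theorem~A]{BW})}.
\end{res}

\section{Construction of the geometry}\label{s:con}

Let $n\ge3$ and $\ell=\max(n,5)$. From the presentation of $G$ compute a finite connected complex $K_0$ with fundamental group $G$. Replace each point of $K_0$ by two {\em twins} $p,\bar p$, and call a set of new points a face if its image is a face of $K_0$. The resulting complex $K$ is homotopy equivalent to $K_0$. Its points will be called {\em letters}. List them as $V=\{p_0,p_1,\dots\}$, with $p_{2i}$ and $p_{2i+1}$ twins.

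A {\em word} is a finite sequence of letters, repetitions allowed, whose entries form a face of $K$. For a nonempty word $\tau$, let $h(\tau)$ be the first letter $p$ in the list such that $\tau p$ is a word.

A {\em weight} is a positive function $m$ on the words of length $\ell$ that is invariant under rearrangement. We put $m=0$ on sequences that are not words, and extend $m$ to shorter words by $m(\tau)=\sum_{p\in V}m(\tau p)$.

\begin{lem}\label{weights}
One can find a rational $\ep$ with $0<\ep\le1/100$ and an integral weight $m$ such that, for words of length at most $\ell$:
\begin{itemize}
\item[\rm (W1)] $m(\tau)\ge10|V|$ for every word $\tau$;
\item[\rm (W2)] $|m(\tau)-m(\tau')|\ge3$ if $\tau,\tau'$ have equal length and are not rearrangements of each other;
\item[\rm (W3)] $0.9\,\ep<1-m(\tau h(\tau))/m(\tau)<1.1\,\ep$ if $0<|\tau|<\ell$.
\end{itemize}
\end{lem}
\begin{proof}
First let $m(p_{i_1}\dots p_{i_\ell})=\ep^{i_1+\dots+i_\ell}$. Let $0<|\tau|<\ell$ and $h=h(\tau)$. Then $h=p_{2i}$ for some $i$, and $m(\tau\bar h)=\ep\,m(\tau h)$. Every letter that can follow $\tau$ has index at least $2i$. So for $p\ne h,\bar h$, each word of length $\ell$ beginning with $\tau p$ has weight at most $\ep^2m(\tau h\dots h)$. Hence $1-m(\tau h)/m(\tau)=\ep+O(\ep^2)$, and (W3) holds for small $\ep$. Fix such an $\ep$.

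Each $m(\tau)$ is a linear form on the space of weights. The forms of $\tau$ and $\tau'$ in (W2) are different. Indeed, some letter $p$ occurs more often in $\tau'$ than in $\tau$, and $\tau$ contains a letter $u\ne p$. The weight of $\tau u\dots u$ contributes to $m(\tau)$ but not to $m(\tau')$. So a small rational perturbation makes all these differences nonzero and preserves (W3). Now multiply by a suitable large integer. The three conditions are finite checks, so a search finds $\ep$ and $m$.
\end{proof}

Let $N$ be the weight of the empty word and let $J=\{1,\dots,N\}$. The elements of $J$ are called {\em coordinates}. For a tuple $\sigma=(x_1,\dots,x_j)$ of maps $J\to V$, write $\sigma(a)=x_1(a)\dots x_j(a)$. The nonempty fibres of $a\mapsto\sigma(a)$ are the {\em classes} of $\sigma$. For $j\le\ell$, call $\sigma$ {\em typical} if
\[
|\{a\in J\mid\sigma(a)=\tau\}|=m(\tau)\qquad\text{for all }\tau\in V^j .
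\]
Rearrangements and subtuples of a typical tuple are typical. Its members are distinct, since $m(p\bar p)>0$.

Define $Y$ to be the complex whose faces are the sets $\{x_1,\dots,x_j\}$ with $(x_1,\dots,x_j)$ typical and $j\le n$. The group $S_N$ acts on $Y$ by $(\pi x)(\pi a)=x(a)$. It is transitive on the typical $j$-tuples for each $j$.

\begin{lem}\label{basic}
Let $\sigma$ be a typical $j$-tuple, $0\le j<\ell$.
\begin{itemize}
\item[(i)] There is a map $F$ with $(\sigma,F)$ typical that takes prescribed values at any $10|V|$ or fewer coordinates $a$, provided that each $\sigma(a)F(a)$ is a word.
\item[(ii)] For $a\ne b$ there is such an $F$ with $F(a)\ne F(b)$. In particular only the identity of $S_N$ fixes all $F$ with $(\sigma,F)$ typical.
\item[(iii)] Let $(\sigma,F,E)$ be typical, $\sigma(a)=\sigma(b)$ and $F(a)\ne F(b)$. Then $(\sigma,(a\,b)F,E)$ is typical if and only if $E(a)=E(b)$.
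\end{itemize}
\end{lem}
\begin{proof}
To choose $F$ is to split each class of $\sigma$, with word $\beta$ say, into parts of sizes $m(\beta p)$. So (i) follows from (W1). Every word can be followed by at least two letters, whence (ii). In (iii), with $\beta=\sigma(a)$, the words $\beta F(a)E(a)$ and $\beta F(b)E(b)$ are replaced by $\beta F(b)E(a)$ and $\beta F(a)E(b)$. The frequencies are unchanged exactly when $E(a)=E(b)$.
\end{proof}

\begin{lem}
$Y$ is a flag-transitive geometry of rank $n$.
\end{lem}
\begin{proof}
By Lemma~\ref{basic}\,(i) and the transitivity of $S_N$, only connectedness needs proof. Let $|\sigma|\le n-2$ and let $F$ be a point of $Y_\sigma$. Consider the transpositions $(a\,b)$ with $\sigma(a)=\sigma(b)$. If $\sigma$ is empty, require also that $\{F(a),F(b)\}$ be a face of $K$. They generate the pointwise stabilizer of $\sigma$, which is transitive on the points of $Y_\sigma$.

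For such a transposition, let $u$ be a letter of $\sigma(a)$, or $u=F(a)$ if $\sigma$ is empty. There is a neighbour $E$ of $F$ in $Y_\sigma$ with $E(a)=E(b)=u$, and $E$ is also adjacent to $(a\,b)F$. So the stabilizer preserves the component of $F$.
\end{proof}

\section{Residues of points and lines}\label{s:res}

In this section and the next, $n\ge4$. Let $\sigma$ be an ordered face with one or two points. Adjacency in this section means adjacency in $Y_\sigma$. Call a point $F'\ne F$ of $Y_\sigma$ {\em close} to the point $F$ if the proportion of neighbours of $F$ that are not adjacent to $F'$ is less than $2.5\,\ep$. Isomorphisms of residues preserve this relation.

\begin{lem}\label{close}
$F'$ is close to $F$ if and only if $F'=(a\,b)F$, where
\[
\sigma(a)=\sigma(b)=\beta,\qquad F(a)\ne F(b),\qquad h(\beta F(a))=h(\beta F(b)).
\]
\end{lem}
\begin{proof}
Let $E$ be a uniformly random neighbour of $F$. It is obtained by splitting the classes of $(\sigma,F)$ independently and uniformly into parts of the prescribed sizes. Call $a$ {\em exceptional} if $E(a)\ne h(\sigma(a)F(a))$. By (W3) this has probability between $0.9\,\ep$ and $1.1\,\ep$. Two given coordinates are both exceptional with probability at most $(1.1\,\ep)^2$: the events are independent in different classes, and negatively correlated in the same class.

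Let $F'=(a\,b)F\ne F$ with $\sigma(a)=\sigma(b)=\beta$. By Lemma~\ref{basic}\,(iii), $E$ is nonadjacent to $F'$ exactly when $E(a)\ne E(b)$. This has probability at most $2.2\,\ep$ if $h(\beta F(a))=h(\beta F(b))$, and at least $1-2.2\,\ep$ otherwise. It remains to show that every $F'$ close to $F$ arises from such a transposition.

Call $\{a,b\}$ a {\em split pair} if $a,b$ lie in one class of $(\sigma,F)$ and $F'(a)\ne F'(b)$. Suppose there are three disjoint split pairs. Exactly one of their six coordinates is exceptional with probability at least
\[
6(0.9\,\ep)-30(1.1\,\ep)^2>5\ep .
\]
So $E$ is nonconstant on some of the three pairs with probability greater than $5\ep$. Exchanging the values of $E$ on the first such pair is an involution on these neighbours of $F$. By Lemma~\ref{basic}\,(iii), $E$ and its image are not both adjacent to $F'$. Thus $F'$ is not close to $F$.

Hence, if $F'$ is close to $F$, there are no three disjoint split pairs. Let $f_\beta(p)$ be a most frequent value of $F'$ on the class of $(\sigma,F)$ with word $\beta p$. If this class has size $s$, and $F'\ne f_\beta(p)$ at $r$ of its coordinates, then it contains $\min(r,\lfloor s/2\rfloor)$ disjoint split pairs. Since $s\ge6$, we get $F'(a)=f_{\sigma(a)}(F(a))$ for all but at most two $a\in J$.

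Now $(\sigma,F')$ is typical. By (W1), $f_\beta$ maps the set of letters that can follow $\beta$ onto itself, so it permutes them. Then $|m(\beta p)-m(\beta f_\beta(p))|\le2$, and $f_\beta$ is the identity by (W2). So $F'$ differs from $F$ in at most two coordinates. By typicality, it is obtained by a transposition within a class of $\sigma$.
\end{proof}

\begin{pr}\label{rigid}
Let $\sigma,\sigma'$ be ordered faces, both of size $1$ or both of size $2$, and let $\varphi\colon Y_\sigma\to Y_{\sigma'}$ be an isomorphism. Then there is $\pi\in S_N$ such that $\varphi F=\pi F$ for all points $F$ of $Y_\sigma$, and $\sigma'(\pi a)$ is a rearrangement of $\sigma(a)$ for all $a\in J$.
\end{pr}
\begin{proof}
Fix $F$. By Lemma~\ref{close}, two points close to $F$ are close to each other exactly when they have the form $(a\,b)F$ and $(a\,c)F$ with $b\ne c$ and $F(b)=F(c)$. Indeed, in the other cases two distinct such points differ in three or four coordinates. So the closeness graph on these points is a disjoint union of grids. There is one $m(\beta p)\times m(\beta q)$ grid for each word $\beta$ of length $|\sigma|$ and each pair $\{p,q\}$ of distinct letters that can follow $\beta$ and satisfy $h(\beta p)=h(\beta q)$. By (W2), the side lengths determine $\beta p$ and $\beta q$ as multisets. Hence they determine $p$, $q$ and the multiset $\beta$.

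For each $\beta$, let $p_\beta$ be the letter of $\beta$ that comes first in the list $V$. Any letter that can follow $\beta$ can also follow $\beta p_\beta$ and $\beta\bar p_\beta$, and $h(\beta p_\beta)=h(\beta\bar p_\beta)$. Say that $F$ {\em marks} the coordinate $a$ if $F(a)=p_\beta$, where $\beta=\sigma(a)$. In this case
\[
C(F,a)=\{(a\,b)F\mid \sigma(b)=\beta,\ F(b)=\bar p_\beta\}
\]
is a maximal clique in one of the grids. By the first paragraph, $\varphi$ maps it onto $C(\varphi F,a')$ for a unique coordinate $a'=\pi_F(a)$ marked by $\varphi F$. Moreover, $\sigma'(a')$ is a rearrangement of $\beta$.

Let $E$ be a neighbour of $F$. By Lemma~\ref{basic}\,(iii), $E$ is adjacent to exactly $m(\beta\bar p_\beta E(a))$ members of $C(F,a)$. This number determines $E(a)$, by (W2). Therefore
\begin{equation}\label{read}
(\varphi E)(\pi_F(a))=E(a)\quad\text{whenever $F$ marks $a$ and $E$ is adjacent to $F$.}
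\end{equation}

We claim that $\pi_F(a)$ does not depend on $F$. Suppose that adjacent points $F,E$ both mark $a$. By (\ref{read}), every common neighbour of $\varphi F$ and $\varphi E$ takes equal values at $\pi_F(a)$ and $\pi_E(a)$. Apply Lemma~\ref{basic}\,(ii) to the tuple $(\sigma',\varphi F,\varphi E)$, whose length is at most $4<\ell$. It gives $\pi_F(a)=\pi_E(a)$.

So it suffices to show that the points marking $a$ induce a connected graph. Any two of them are related by a sequence of transpositions $(b\,c)$ with $b,c\ne a$ and $\sigma(b)=\sigma(c)$. By Lemma~\ref{basic}\,(i), $F$ has a neighbour that marks $a$, $b$ and $c$, and this neighbour is also adjacent to $(b\,c)F$. The claim follows.

Write $\pi(a)=\pi_F(a)$. Every point $E$ has a neighbour marking $a$, so (\ref{read}) gives $(\varphi E)(\pi a)=E(a)$ for all $E$ and $a$. By Lemma~\ref{basic}\,(ii), $\pi$ is injective, so $\pi\in S_N$.
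\end{proof}

\section{Extensions of the point residue}\label{s:ext}

\begin{pr}\label{cover}
Every extension $Z$ of $L$ has universal cover isomorphic to $\tY$.
\end{pr}
\begin{proof}
A {\em chart} at a point $z$ of $Z$ is an isomorphism $\alpha$ from the star of $z$ onto the star of the point $\alpha z$ of $Y$. By Proposition~\ref{rigid} and Lemma~\ref{basic}\,(ii), $S_N$ acts regularly on the charts at $z$.

Let $zz'$ be a line. Say that charts $\alpha$ at $z$ and $\alpha'$ at $z'$ {\em agree} if they coincide on the residue of $zz'$. By the same two statements, for each $\alpha$ there is exactly one $\alpha'$ that agrees with it, and then for every $a\in J$
\begin{equation}\label{swap}
\big((\alpha'z)(a),(\alpha'z')(a)\big)\ \text{ is a rearrangement of }\ \big((\alpha z)(a),(\alpha z')(a)\big).
\end{equation}

Let $zz'z''$ be a face, and let $\alpha',\alpha''$ be the charts at $z',z''$ that agree with $\alpha$. The chart at $z''$ that agrees with $\alpha'$ is $\pi\alpha''$ for some $\pi\in S_N$. All four charts coincide on the residue of $zz'z''$. Since $n\ge4$, Lemma~\ref{basic}\,(ii) gives $\pi=1$. So $\alpha'$ agrees with $\alpha''$.

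Next we show that the two pairs in (\ref{swap}) are equal. Otherwise, at some coordinate $a$, the chart $\alpha$ gives $z,z'$ the letters $u,v$, and $\alpha'$ gives them $v,u$, where $u\ne v$. By Lemma~\ref{basic}\,(i), choose $z''$ in the residue of $zz'$ with $(\alpha z'')(a)=u$, and take $\alpha''$ as above. Then $\alpha'$ gives both $z'$ and $z''$ the letter $u$ at $a$. By (\ref{swap}) for the line $z'z''$, we have $(\alpha''z')(a)=u$. But $z'$ lies in the residue of $zz''$, so $(\alpha''z')(a)=(\alpha z')(a)=v$. This is a contradiction. Hence agreeing charts also coincide at $z$ and $z'$.

Let $\widehat Z$ be the complex whose points are the pairs $(z,\alpha)$, and whose faces are the sets of pairwise agreeing charts at the points of a face of $Z$. We have shown that $(z,\alpha)\mapsto z$ and $(z,\alpha)\mapsto\alpha z$ are isomorphisms on stars. So a connected component of $\widehat Z$ covers both $Z$ and $Y$.
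\end{proof}

\begin{lem}\label{aut}
$\Aut(Y)=S_N$, and $\Aut(\tY)$ consists of the lifts of the elements of $S_N$.
\end{lem}
\begin{proof}
Take an automorphism of $Y$ or $\tY$. By Proposition~\ref{rigid}, after composing it with an element of $S_N$ or a lift of one, we may assume that it is trivial on the star of a point $x$. On the star of a neighbour $y$ it is induced by a permutation that is trivial on the residue of $xy$. This permutation is the identity, by Lemma~\ref{basic}\,(ii). By connectedness the automorphism is trivial.
\end{proof}

\section{The universal cover}\label{s:cov}

In this section $n\ge3$. Let $\Lambda$ be the group of all lifts to $\tY$ of elements of $S_N$. The kernel $P$ of $\Lambda\to S_N$ is the fundamental group of $Y$. We let $\Lambda$ act on $J$ through $S_N$.

\subsection{Generators}

Choose elements $\kappa(p,q)\in G$, for all words $pq$, so that $\kappa(p,q)\kappa(q,u)=\kappa(p,u)$ for all words $pqu$, and so that taking products along closed paths gives an isomorphism $\pi_1(K)\to G$. Fix an ordered block $(x_1,\dots,x_n)$ of $Y$ and a lift $(\tilde x_1,\dots,\tilde x_n)$ to $\tY$. Put $w(a)=x_1(a)\dots x_n(a)$.

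Define a graph $D$ on $J$. Distinct $a,b$ are adjacent if $w(a)$ and $w(b)$ differ in at most one position, and all their letters lie in one face of $K$. Call distinct $a,b$ {\em clones} if $w(a)=w(b)$. By (W1), every coordinate has at least $19$ clones. The {\em voltage} of a step from $a$ to $b$ is $\kappa(x_1(a),x_1(b))$, and the voltage of a walk is the product over its steps. Two walks are {\em equivalent} if they differ by insertions and deletions of closed walks along which some $x_i$ is constant.

\begin{lem}\label{walks}
The following hold in $D$, and in any graph obtained from $D$ by deleting one or two vertices.
\begin{itemize}
\item[(i)] Each class of each $x_i$ induces a connected subgraph.
\item[(ii)] Given $a,b$ and $g\in G$, there is a walk from $a$ to $b$ with voltage $g$, and any two such walks are equivalent.
\end{itemize}
\end{lem}
\begin{proof}
Every word of length $n$ still occurs after the deletion. For (i), if $x_i(a)=p$, change the letters of $w(a)$ to $p$ one at a time.

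For (ii), let $\rho$ be a nonempty face of $K$, and let $D_\rho$ be the subgraph induced by the $a$ with $w(a)\in\rho^n$. It is a Hamming graph with each vertex replaced by a clique. Its closed walks are generated by walks of length at most four along which at most two positions of the word change. Since $n\ge3$, any two walks in $D_\rho$ with the same ends $a,b$ are equivalent. Their voltage is $\kappa(x_1(a),x_1(b))$.

For each letter $p$ choose a coordinate $[p]$ with word $p\dots p$. Replace each step $pq$ of a path in $K$ by a walk from $[p]$ to $[q]$ in $D_{\{p,q\}}$. The voltage of the resulting walk is the product of $\kappa$ along the path, and homotopic paths give equivalent walks.

Join each $a$ to $[x_1(a)]$ by a walk using only letters of $w(a)$. Every edge of $D$ lies in some $D_\rho$. So, after attaching these walks at its two ends, any walk $a_0,\dots,a_r$ is equivalent to the one given by the path $x_1(a_0),\dots,x_1(a_r)$. Now (ii) follows from the choice of $\kappa$.
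\end{proof}

The stabilizer $\Lambda_i$ of $\tilde x_i$ in $\Lambda$ maps isomorphically onto the stabilizer of $x_i$ in $S_N$. For an edge $ab$ of $D$, the transposition $(a\,b)$ fixes at least $n-1$ of the $x_i$. A lift that fixes one of the corresponding $\tilde x_i$ fixes the others, since they are adjacent. Denote this lift by $t_{ab}$. We shall use the following rule throughout.

\begin{itemize}
\item[$(*)$] A relation between transpositions $(a\,b)$ also holds between the $t_{ab}$, provided that all of them fix one $x_i$.
\end{itemize}
As $n\ge3$, this applies to any two edges of $D$, together with edges obtained from them by replacing ends by clones, and edges between clones.

The $t_{ab}$ generate $\Lambda$. Indeed, the group they generate contains each $\Lambda_i$, by Lemma~\ref{walks}\,(i). Now $\Lambda_1$ is transitive on the neighbours of $\tilde x_1$, and $\Lambda_3$ contains an element taking $\tilde x_1$ to $\tilde x_2$. So this group is transitive on the points of $\tY$ and contains a point stabilizer.

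Next we map $\Lambda$ to $G\wr S_N$. Let $Y^*$ have as points the pairs $(x,\delta)$, where $x$ is a point of $Y$ and $\delta\in G^J$. A face of $Y^*$ is a set of pairs lying over a face of $Y$, any two of which, $(x,\delta)$ and $(y,\delta')$, satisfy
\[
\delta'(a)=\delta(a)\,\kappa(x(a),y(a))\qquad\text{for all }a\in J .
\]
Then $Y^*\to Y$ is a covering, possibly disconnected. The group $G\wr S_N$ acts on $Y^*$, and $G^J$ acts regularly on the fibres by left multiplication. Let $f\colon\tY\to Y^*$ be the map over $Y$ with $f(\tilde x_1)=(x_1,1)$. For $\lambda\in\Lambda$ there is a unique $\psi(\lambda)\in G\wr S_N$ with $f\lambda=\psi(\lambda)f$. This defines a homomorphism $\psi$, compatible with the maps to $S_N$.

Write $s(a,g,b)=\delta\cdot(a\,b)$, where $\delta(a)=g$, $\delta(b)=g^{-1}$, and $\delta=1$ elsewhere. If $ab$ is an edge with voltage $g$ and $x_i(a)=x_i(b)$, then $s(a,g,b)$ fixes $f(\tilde x_i)$. Hence $\psi(t_{ab})=s(a,g,b)$.

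\subsection{Conjugates of the generators}

Consider walks $\gamma$ in $D$ that have positive length and never return to their first vertex. Define $t(\gamma)=t_{ab}$ if $\gamma$ is the single step from $a$ to $b$. If $\gamma'$ is $\gamma$ followed by a step from $b$ to $c$, define $t(\gamma')=t_{bc}\,t(\gamma)\,t_{bc}$. By induction, if $\gamma$ goes from $a$ to $b$ and has voltage $g$, then
\begin{equation}\label{image}
\psi(t(\gamma))=s(a,g,b).
\end{equation}

\begin{lem}\label{conj}
Let $\gamma$ be such a walk from $a$ to $b$, with voltage $g$.
\begin{itemize}
\item[(i)] $t(\gamma)$ commutes with $t_{de}$ whenever $d,e\notin\{a,b\}$.
\item[(ii)] $t(\gamma)$ depends only on $a$, $g$ and $b$. We denote it by $t(a,g,b)$.
\item[(iii)] For $\lambda\in\Lambda$ we have $\lambda\,t(a,g,b)\lambda^{-1}=t(\lambda a,g',\lambda b)$ for some $g'\in G$.
\end{itemize}
\end{lem}
\begin{proof}
(i) For one step this is $(*)$. Assume it for $\gamma$, extend $\gamma$ by a step from $b$ to $c\ne a$, and let $d,e\notin\{a,c\}$. We must show that $t(\gamma)$ commutes with $t_{bc}t_{de}t_{bc}$. If $b\notin\{d,e\}$, this element is $t_{de}$. If $e=b$, say, take a clone $b'\notin\{a,c,d\}$ of $b$. By $(*)$,
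\[
t_{bc}t_{db}t_{bc}=t_{b'c}t_{db'}t_{b'c},
\]
and each factor on the right commutes with $t(\gamma)$.

(ii) Fix a clone $a'$ of $a$. For a neighbour $c\ne a'$ of $a$ we have $t_{ac}=t_{a'c}t_{aa'}t_{a'c}$. So we may assume that all our walks begin with the step from $a$ to $a'$ and continue in $D-a$. By Lemma~\ref{walks}\,(ii), it suffices to show that $t(\gamma)$ is unchanged when we append a closed walk at $b$ in $D-a$ along which some $x_i$ is constant.

The product of the generators along this closed walk lies in $\Lambda_i$. As a permutation it fixes $a$ and $b$, and it is supported on one class of $x_i$. By Lemma~\ref{walks}\,(i) and $(*)$, it is a product of elements $t_{de}$ with $d,e\notin\{a,b\}$. So it commutes with $t(\gamma)$, by (i).

(iii) It suffices to treat generators $\lambda$. If $\lambda$ fixes $a$ and $b$, use (i). If $\lambda=t_{bc}$ with $c\ne a$, use the definition.

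Let $\lambda=t_{ac}$ with $c\ne b$. By Lemma~\ref{walks}\,(ii) we may choose $\gamma$ to begin with a step to a clone $a'\notin\{b,c\}$ of $a$, and to avoid $a$ and $c$ afterwards. Then $t_{ac}$ commutes with the generators of the later steps, and conjugates $t_{aa'}$ to $t_{ca'}$. So it conjugates $t(\gamma)$ to $t(\gamma')$ for a walk $\gamma'$ from $c$ to $b$.

Finally let $\lambda=t_{ab}$. For a clone $a'\ne b$ of $a$ we have $t_{ab}=t_{a'b}t_{ab}t_{aa'}$ by $(*)$. Conjugating by these three factors in turn, from right to left, takes the pair $(a,b)$ to $(a',b)$, then to $(a',a)$, then to $(b,a)$. Each step is one of the cases already treated.
\end{proof}

By (\ref{image}) and Lemma~\ref{walks}\,(ii), $\psi(\Lambda)$ is generated by all the $s(a,g,b)$. These generate $\Wr(G,N)$: they give $S_N$ and the elements $(g,g^{-1},1,\dots,1)$ in all positions, and commutators of the latter give $G'$ in each coordinate. Note also that, by (\ref{image}), the element $g'$ in (iii) is determined by $\psi(\lambda)$.

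\begin{lem}\label{normal}
Let $M$ be a normal subgroup of $\Lambda$ and let $a\ne b$. The partition of $G$ according to the coset $t(a,g,b)M$ is invariant under left translations. If it has only one part, then $P\le M$.
\end{lem}
\begin{proof}
Given $g_0\in G$, choose $\lambda$ such that $\psi(\lambda)\in G^J$ has entry $g_0$ at $a$ and $1$ at $b$. Then $\lambda\,t(a,g,b)\lambda^{-1}=t(a,g_0g,b)$. This proves the first statement.

If there is one part for the pair $(a,b)$, then by Lemma~\ref{conj}\,(iii) the same holds for all pairs. Write $\bar t(c,d)=t(c,g,d)M$. Conjugation by $\Lambda$ permutes these elements according to its action on ordered pairs. Any four coordinates can be moved to four mutual clones. So, by $(*)$, the elements $\bar t(i,i+1)$ satisfy the Coxeter relations of $S_N$. The resulting homomorphism $S_N\to\Lambda/M$ takes each $(c\,d)$ to $\bar t(c,d)$. Its composite with $\Lambda\to S_N$ agrees with the quotient map on the generators, so $P\le M$.
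\end{proof}

\begin{pr}\label{group}
The map $\psi\colon\Lambda\to\Wr(G,N)$ is onto and has central kernel. Moreover:
\begin{itemize}
\item[(i)] $P=1$ if and only if $G=1$;
\item[(ii)] $P$ is finite if and only if $G$ is finite;
\item[(iii)] $P$ lies in every subgroup of finite index of $\Lambda$ if and only if $G$ has no nontrivial finite quotient;
\item[(iv)] if $H_1(G,\mathbb Z)=H_2(G,\mathbb Z)=0$, then $\psi$ is an isomorphism onto $G\wr S_N$.
\end{itemize}
\end{pr}
\begin{proof}
By Lemma~\ref{conj}\,(iii) and (\ref{image}), the kernel centralizes every $t(a,g,b)$, and these generate $\Lambda$. The group $\psi(P)=\Wr(G,N)\cap G^J$ projects onto $G$, which gives ``only if'' in (i) and (ii).

If $G=1$, apply Lemma~\ref{normal} with $M=1$. If $G$ is finite, then $\Lambda$ is generated by a finite set of involutions closed under conjugation. So it is finite, by Dietzmann's lemma \cite[14.5.7]{Ro}.

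If $G$ has a finite quotient $Q\ne1$, then $\Lambda\to\Wr(Q,N)$ is nontrivial on $P$. Suppose $G$ has no such quotient, and let $M$ be normal of finite index in $\Lambda$. The partition in Lemma~\ref{normal} consists of the cosets of a subgroup of finite index in $G$. So it has one part, and $P\le M$. This proves (iii).

In (iv), $G$ is perfect, so $\psi(P)=\psi(P')=G^J$. Hence the element $\lambda$ in the proof of Lemma~\ref{normal} can be taken in $P'$, and that lemma with $M=P'$ gives $P=P'$. Thus $P$ is a perfect central extension of $G^J$. By the K\"unneth formula $H_2(G^J,\mathbb Z)=0$, so the kernel is trivial.
\end{proof}

\section{Final part of the proof}

It remains to exclude proper quotients of $Y$.

\begin{lem}\label{noquot}
For every $\pi\in S_N$ there is a point $F$ of $Y$ at distance at most $2$ from $\pi F$.
\end{lem}
\begin{proof}
Choose a walk $u_1,\dots,u_r$ in $K$ through all the letters, with $r\le2|V|$. By (W1) there is a sequence of length $N$ made of a run of $u_1$'s, then a run of $u_2$'s, and so on, in which every run has length at least $2$ and every letter $p$ occurs $m(p)$ times. Cut it into consecutive segments whose lengths are the cycle lengths of $\pi$.

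A segment that meets runs $i,\dots,j$ contains the runs strictly between $i$ and $j$ entirely. So we can place its entries round the corresponding cycle of $\pi$, ascending through the runs from $i$ to $j$ and then descending through them again. This defines a point $F$. Round the cycle, each passage from run $k$ to run $k+1$ is matched by one passage in the opposite direction. Hence $\pi F$ is obtained from $F$ by fewer than $r$ disjoint transpositions $(a\,b)$, each with $\{F(a),F(b)\}$ a face of $K$.

By Lemma~\ref{basic}\,(i), $F$ has a neighbour $E$ with $E(a)=E(b)=F(a)$ for all these pairs. The transpositions fix $E$, so $E$ is also adjacent to $\pi F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The construction in Section~\ref{s:con} is effective. By Lemma~\ref{aut}, $\Aut(Y)=S_N$, and $\Aut(\tY)$ is the group $\Lambda$ of Section~\ref{s:cov}.

By Proposition~\ref{cover}, every extension of $L$ is $\tY/H$ for a group $H\le\Lambda$ of deck transformations. This group acts freely on points, and no two points of a star are identified. So its nonidentity elements move every point to distance at least $3$. Conversely, for such a subgroup the map $\tY\to\tY/H$ is an isomorphism on stars. This proves (i). Part (ii) is contained in Proposition~\ref{group}.

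Suppose that $H$ is as in (i) and contains $P$. Let $\pi$ be in the image of $H$ in $S_N$. Then $H$ contains all lifts of $\pi$. By Lemma~\ref{noquot}, one of them moves a point of $\tY$ to distance at most $2$, and so is the identity. Hence $\pi=1$, that is, $H=P$ and $\tY/H=Y$.

If $G=1$, then $P=1$, so this applies to every $H$, and $Y$ is the only extension. If $G\ne1$, then $P\ne1$, and $\tY$ is a flag-transitive extension with more points than $Y$. This proves (iii).

The group $\Lambda$ is transitive on points and has finite stabilizers. So $\tY/H$ is finite exactly when $H$ has finite index. If $G$ has no nontrivial finite quotient, such an $H$ contains $P$ by Proposition~\ref{group}\,(iii), and $\tY/H=Y$. Otherwise $P$ has a proper subgroup of finite index, which gives a proper finite cover of $Y$. This proves (iv).

Finally, by (i), all extensions are finite exactly when $\tY$ is finite. So (v) follows from Proposition~\ref{group}\,(ii).
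\end{proof}

\begin{proof}[Proof of Theorem~\ref{undec}]
For $n\ge4$, combine Theorem~\ref{main}\,(iii)--(v) with Result~\ref{known}. For $n=3$, use Proposition~\ref{group}\,(i) in place of Theorem~\ref{main}.
\end{proof}

Our extensions are incidence systems, and a clique of the point graph is not required to be a face. So the theorems do not settle the following.

\paragraph{Question.}
Is it decidable whether a finite graph, whose automorphism group is transitive on the ordered cliques of each size, is the only connected graph with its neighbourhood?

\end{document}
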